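\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}^{\mathrm{irr}}(M)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The vanishing identity for twist knots]{A short proof of the vanishing
identity for adjoint torsions of twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoon proved that, for a hyperbolic twist knot and any boundary curve, the
reciprocals of the adjoint Reidemeister torsion add up to zero over a generic
level set of the trace function. We give a short proof that starts from the
definition of the torsion. The torsion is encoded by one holomorphic
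differential on a hyperelliptic curve, so the residue theorem gives the
identity for all boundary curves at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Consider a compact oriented 3-manifold $M$ bounded by a torus, and write $\X$
for the variety of irreducible $\mathrm{SL}_2(\C)$-characters of $\pi_1(M)$.
A \emph{boundary curve} is an essential simple closed curve
$\gamma\subset\partial M$. It determines the trace function
$\tr_\gamma\colon\X\to\C$, and also Porti's \emph{adjoint torsion}
$\tau_\gamma$, a nonvanishing function on the set of $\gamma$-regular
characters \cite{Porti}. Guided by the 3d--3d correspondence, Gang, Kim and
Yoon proposed the following relation between the two.

\begin{conjecture}[\cite{GKY}]\label{conj}
If $M$ is hyperbolic and $\X$ has pure dimension one, then for each boundary
curve $\gamma$ the sum of $1/\tau_\gamma$ over a generic fiber of $\tr_\gamma$
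is zero.
\end{conjecture}

They verified this for the figure-eight knot, and Yoon \cite{Yoon} proved it
for all hyperbolic twist knots. We index these knots as in \cite{Yoon}. Up to
mirror image, every nontrivial twist knot is one of the knots $K_{2n}$ with
$n\neq0$. The knot $K_2$ is the trefoil and the others are hyperbolic. Our
purpose is to give a simpler proof of Yoon's theorem.

\begin{theorem}[Yoon]\label{thm:main}
Let $n\neq0,1$, and let $\gamma$ be any boundary curve of the exterior $M$ of
$K_{2n}$. For all but finitely many $C\in\C$, the fiber $\tr_\gamma^{-1}(C)$ is
a finite set of $\gamma$-regular characters, and
\[
\sum_{\chi\in\tr_\gamma^{-1}(C)}\frac1{\tau_\gamma(\chi)}=0 .
\]
\end{theorem}

The proof rests on one formula. Fix $n\ne0$, put $z=t+t^{-1}$, and define
\begin{equation}\label{eq:Q}
Q(z)=\frac{t^{2n}-t^{1-2n}}{t-1}=\operatorname{sgn}(n)\sum_{j=-N}^{N}t^j,
\qquad f(z)=\frac{Q(z)+1}{z+2},
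\end{equation}
where $N=2n-1$ if $n>0$ and $N=-2n$ if $n<0$. Then $Q\in\Z[z]$ has degree $N$
and leading coefficient $\pm1$. Taking $t=-1$ gives $Q(-2)=-1$, so $f\in\Z[z]$,
of degree $N-1$. The polynomials $f$ and $Q$ have no common zero, because
$(z+2)f-Q=1$. Let
\[
Y=\bigl\{(m,t)\in(\C^*)^2:\ f(z)(m+m^{-1})^2=Q(z),\ \ m^4\neq1,\ \ t^2\neq1\bigr\}.
\]
The $m$-derivative of the equation is $2f(z)(m^2-m^{-2})/m$, which does not
vanish on $Y$. Hence $Y$ is a smooth curve and $z$ is a local coordinate at
each of its points. We will attach to each point of $Y$ an irreducible
representation $\rho$ under which the meridian has eigenvalues $m^{\pm1}$. Let
$E_\gamma$ be the eigenvalue of $\rho(\gamma)$ on the $m$-eigenline of the
meridian.

\begin{theorem}\label{thm:form}
At each point of $Y$ where $dE_\gamma\neq0$, the character $\chi_\rho$ is
$\gamma$-regular and
\[
\frac{d\log E_\gamma}{\tau_\gamma(\chi_\rho)}=\pm\,\omega,
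\qquad\text{where}\quad \omega=\frac{dz}{f(z)(m^2-m^{-2})}.
\]
The sign does not depend on the point.
\end{theorem}

This is a form of the Jacobian formula of \cite{Yoon} (see
Remark~\ref{rmk:compare}). There it is deduced from Tran's formula for the
longitudinal torsion \cite{Tran}, a formula for the eigenvalue of the
longitude, and two identities checked by computer. We use none of these. We
diagonalize the element $w$ whose $n$th power occurs in the relator of the knot
group, and both the character variety and the torsion then come from short
calculations with $2\times2$ matrices.

\subsection{Holomorphic differentials}

On $Y$ we have $\omega=dz/\sqrt{Q(Q-4f)}$, and the polynomial under the root
has $2N$ simple zeros. So $\omega$ has no poles on the compactification of $Y$
when $N\geq2$, which is exactly the hyperbolic case. Theorem~\ref{thm:main}
then follows from Abel's classical observation that a holomorphic differential
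has zero trace under any map to $\mathbb P^1$. The curve $\gamma$ enters only
through the map $E_\gamma$, which never has to be computed.

The use of residues for Conjecture~\ref{conj} goes back to \cite{GKY,Yoon}. The
proof in \cite{Yoon} eliminates $m$ from the equations of a fiber and applies
Jacobi's residue formula. This takes estimates of valuations and degrees, in
two cases according to the parity of the slope. Tran and Yamaguchi \cite{TY}
follow that paper in treating a family of once-punctured torus bundles. For the
meridian alone, the identity was extended to hyperbolic two-bridge knots in
\cite{Yoon2}, and it was rederived for twist knots from Yoon's formula in
\cite{TTY}.

We also draw on the following earlier ideas. The independence of
$d\log E_\gamma/\tau_\gamma$ from $\gamma$ is Porti's change-of-curve formula
\cite{Porti}. March\'e \cite{Marche} and B\'enard \cite{Benard} study the
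torsion as a rational differential, and B\'enard finds that it has no poles in
examples such as the knot $5_2$. His general estimate at ideal points bounds
the order of vanishing from above, so it does not exclude poles. Computing the
torsion by differentiating the relator, with $\partial M$ represented by two
copies of the 2-cell, is the method of \cite{Yoon2}. Models of the character
varieties of twist knots, and their genera, are given in \cite{MPL}.

\section{Adjoint torsion of twist knots}

\subsection{Review of the definition}

Let $M$ be the exterior of $K_{2n}$ with $n\neq0$. We use the standard
presentation \cite{Riley84,DHY}
\[
\pi_1(M)=\langle a,b\mid r\rangle,\qquad
r=w^{-n}bw^na^{-1},\qquad w=ba^{-1}b^{-1}a .
\]
The peripheral subgroup is generated by the meridian $a$ and the longitude
$\lambda=(ab^{-1}a^{-1}b)^nw^n$. Let $W$ be the 2-complex of this presentation.
Knot exteriors are aspherical \cite{Papa}, and so is $W$, since $r$ is not a
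proper power \cite{Lyndon}. Knot groups have trivial Whitehead group
\cite{Waldhausen}. Thus $W$ is simple homotopy equivalent to $M$, and we may
compute the torsion on $W$.

Put $G=\mathrm{SL}_2(\C)$, and give its Lie algebra $\g$ the basis
\[
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
e_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $\rho\colon\pi_1(M)\to G$ be irreducible with $\tr\rho(a)\neq\pm2$. The
right action $X\cdot\alpha=\rho(\alpha)^{-1}X\rho(\alpha)$ defines the complex
$C_*=\g\otimes_{\Z[\pi_1(M)]}C_*(\widetilde W)$, which is
\[
C_2=\g\xrightarrow{\ \partial_2\ }C_1=\g^2\xrightarrow{\ \partial_1\ }C_0=\g .
\]
The traceless part $v$ of $\rho(a)$ is fixed by $\pi_1(\partial M)$, so it gives
cycles $h_1=v\otimes[\gamma]$ and $h_2=v\otimes[\partial M]$. Suppose that
$h_1$ and $h_2$ form a basis of the homology. Then $\chi_\rho$ is
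$\gamma$-regular in the sense of \cite{Porti}, and by definition
\begin{equation}\label{eq:def}
\tau_\gamma(\chi_\rho)=\pm
\frac{\det(\partial_2X_1,\partial_2X_2,h_1,\beta)}
{\det(h_2,X_1,X_2)\,\det(\partial_1\beta)} .
\end{equation}
Here $X_1,X_2$ complete $h_2$ to a basis of $C_2$, the triple $\beta$ in $C_1$
maps to a basis of $C_0$, and the determinants are taken in the bases given by
$e_+,e_-,e_0$. The sign depends only on the cell structures, the orientations
and the dimensions of the homology groups. In what follows, a sign $\pm$ in
front of an expression is always independent of $\rho$.

Following Weil \cite{Weil}, we interpret $C_1$ as a cotangent space. Regard
each word $\alpha$ in $a,b$ as a map $G^2\to G$, and regard $\rho$ as a point
of $G^2$. Let $[\alpha]\in C_1(\widetilde W)$ be the lifted edge path of
$\alpha$. We have $[\alpha\alpha']=[\alpha]+\alpha[\alpha']$, and the
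$\g$-valued forms $d\alpha\,\alpha^{-1}$ obey the same rule under the adjoint
action. Therefore
\[
X\otimes[\alpha]\longmapsto\tr(X\,d\alpha\,\alpha^{-1})
\]
is a well-defined isomorphism $C_1\cong T^*_\rho G^2$. Since
$\partial_2X=X\otimes[r]$ and $\partial_1(X\otimes[\alpha])=X\cdot\alpha-X$, the
boundary maps become
\begin{equation}\label{eq:boundary}
\partial_2X=\tr(X\,dr),\qquad
\tr(Z\,\partial_1\xi)=\xi(aZ-Za,\ bZ-Zb)\quad(Z\in\g).
\end{equation}
In particular, $\partial_1$ kills the differentials of the
conjugation-invariant functions
\[
x=\tr a,\qquad y=\tr b,\qquad u=\tr(ab^{-1})-2 .
\]

The next lemma is the known computation of the torsion of a free group of rank
two \cite{Marche,HP}. We include a proof.

\begin{lemma}\label{lem:free}
The map $\partial_1$ is onto, its kernel has basis $dx,dy,du$, and
\[
\det(dx,dy,du,\beta)=\pm\tfrac14\det(\partial_1\beta).
\]
\end{lemma}

\begin{proof}
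It suffices to check one triple $\beta$. Conjugation acts on $\g$ with
determinant one, so we may assume that $a=\diag(m,m^{-1})$ at $\rho$. Then
$\delta=m-m^{-1}$ is nonzero, and $b_{12}\neq0$ by irreducibility. Take
$\beta=(da_{12},da_{21},db_{12}/b_{12})$. By \eqref{eq:boundary}, the first two
entries of $\partial_1\beta$ are $\delta e_-$ and $-\delta e_+$, and the third
is $-e_0$ modulo $e_\pm$. So $\det(\partial_1\beta)=\pm\delta^2$.

The wedge product of the three right-invariant forms $\tr(e_i\,da\,a^{-1})$ is
$\pm2\nu(a)$, where
\[
\nu(a)=\frac{da_{11}\wedge da_{12}\wedge da_{21}}{a_{11}}
=\frac{da_{11}\wedge da_{12}\wedge da_{22}}{a_{12}}
\]
is the invariant volume form of $G$; to see this, compare them at the identity.
So the given basis of $C_1$ has wedge product $\pm4\,\nu(a)\wedge\nu(b)$. At
$\rho$ we have
\[
dx=\delta\,\frac{da_{11}}{a_{11}},\qquad dy=db_{11}+db_{22},\qquad
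du\equiv m^{-1}db_{11}+m\,db_{22}\pmod{da_{ij}} .
\]
Hence $(dx,dy,du,\beta)$ has wedge product $\pm\delta^2\nu(a)\wedge\nu(b)$, and
all three assertions follow.
\end{proof}

\subsection{Representations of twist knots}

Put $g=ab^{-1}$. In the free group on $a$ and $b$ we have
\begin{equation}\label{eq:words}
g^{-1}ag=aw^{-1},\qquad g^{-1}bg=bw^{-1},\qquad \lambda=gw^{-n}g^{-1}w^n .
\end{equation}
Put $z=\tr w$, the trace of a commutator of the generators. We recall three
classical facts about a pair $(a,b)\in G^2$ (see \cite{CS,Marche}). Its
character is determined by $(x,y,u)$. It is irreducible if and only if
$z\neq2$, and then its character determines it up to conjugation. Finally, when
$x=y$, Fricke's identity reads
\begin{equation}\label{eq:fricke}
z-2=u(u+4-x^2).
\end{equation}

For $t\neq0,\pm1$, $k\neq0$ and $p\in\C$, consider the pair
\begin{equation}\label{eq:pair}
a=\begin{pmatrix}tp&1\\q&p\end{pmatrix},\qquad
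b=\begin{pmatrix}tp&k\\q/k&p\end{pmatrix},\qquad q=tp^2-1,
\end{equation}
and let $D=\diag(t,t^{-1})$. The condition $w=D$ is equivalent to
$ba=aD^{-1}b$. Multiplying out gives
\[
ba-aD^{-1}b=\Bigl(t-1+\frac{q(k-1)(k+t)}{k}\Bigr)\diag(1,-t^{-1}).
\]
Thus $w=D$ if and only if
\begin{equation}\label{eq:sigma}
q(k-1)(k+t)=(1-t)k .
\end{equation}
Let $\Sigma$ be the set of pairs \eqref{eq:pair} that satisfy
\eqref{eq:sigma}. On $\Sigma$ we have
\[
x=y=(t+1)p,\qquad z=t+t^{-1},\qquad q(z+2)=x^2-z-2 .
\]
The relation $b=w^naw^{-n}$ holds on $\Sigma$ exactly when $k=t^{2n}$. For this
value of $k$ we have $(k-1)(k+t)/k=(t-1)(Q+1)$, so \eqref{eq:sigma} becomes
\begin{equation}\label{eq:curve}
q(z+2)f(z)=-1,\qquad\text{that is,}\qquad f(z)\,x^2=Q(z).
\end{equation}

To a point $(m,t)\in Y$ we attach the pair \eqref{eq:pair} with $k=t^{2n}$ and
$p=(m+m^{-1})/(t+1)$. By the above, it is an irreducible representation $\rho$
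of $\pi_1(M)$. The $m$-eigenline of $a$ is spanned by $(1,m-tp)^T$, so
$E_\gamma$ is a regular function on $Y$.

\begin{lemma}\label{lem:chars}
With finitely many exceptions, each character in $\X$ comes from exactly four
points of $Y$, which have the form $(m^{\pm1},t^{\pm1})$. The function
$E_\gamma$ is unchanged by $t\mapsto t^{-1}$ and is inverted by
$m\mapsto m^{-1}$.
\end{lemma}

\begin{proof}
Take an irreducible representation of $\pi_1(M)$. Then $z\neq2$, and
$\tr(aw^{-1})=x$ by \eqref{eq:words}.

Suppose that $z=-2$. Conjugate so that
$w^{-1}=-\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Then
$\tr(aw^{-1})=x$ gives $sa_{21}=-2x$, and so
\[
u=\tr(aw^na^{-1}w^{-n})-2=(nsa_{21})^2=4n^2x^2 .
\]
Now \eqref{eq:fricke} is a polynomial equation in $x$ which fails at $x=0$. This
case therefore contributes finitely many characters.

Suppose that $z\neq-2$, and let $t$ be either solution of $t+t^{-1}=z$.
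Conjugate so that $w=D$. Then $\tr(aw^{-1})=x$ gives $a_{11}=ta_{22}$. Also
$a_{12}\neq0$, since otherwise $a$ and $b=D^naD^{-n}$ are both lower
triangular. After a diagonal conjugation $a_{12}=1$, and the representation is
the pair \eqref{eq:pair} with $k=t^{2n}$ and $p=x/(t+1)$. So it is determined
up to conjugation by $(x,z)$, and \eqref{eq:curve} holds. By \eqref{eq:curve},
only finitely many $z$ occur with $x\in\{0,\pm2\}$. Every other $(x,z)$ comes
from four points of $Y$, and these give conjugate representations. Replacing
$m$ by $m^{-1}$ exchanges the two eigenlines of $a$, which proves the last
assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:form}}

Fix a point of $Y$ with $dE_\gamma\neq0$, and let $\rho\in\Sigma$ be its
representation. We evaluate \eqref{eq:def} with $X_1=v=a-\frac x2I$ and
$X_2=e_0$.

\medskip\noindent\emph{The determinant in $C_2$.}
By \eqref{eq:words}, in the free group we have
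\[
\lambda(ra)\lambda^{-1}=gw^{-n}(g^{-1}bg)w^ng^{-1}=g\,r\,(aw^{-1})\,g^{-1}
=grg^{-1}a,
\]
and therefore
\[
\lambda a\lambda^{-1}a^{-1}=(\lambda r^{-1}\lambda^{-1})(grg^{-1}).
\]
Since $W$ is aspherical, this identity describes the map $\partial M\to W$ up
to homotopy. It sends the lifted 2-cell of the torus to $g-\lambda$ times the
lifted 2-cell of $W$. So, for one of the two orientations of $\partial M$,
\[
h_2=v\cdot(g-\lambda)=g^{-1}ag-a=aD^{-1}-a .
\]
The off-diagonal entries of $h_2$ are $t-1$ and $q(t^{-1}-1)$, and those of $v$
are $1$ and $q$. Hence
\begin{equation}\label{eq:det2}
\det(h_2,v,e_0)=q\,(t-t^{-1})\neq0 .
\end{equation}

\medskip\noindent\emph{The determinant in $C_1$.}
Equation \eqref{eq:sigma} expresses $q$ as a function of $(t,k)$. Since
$tp^2=q+1$ and $p\neq0$ at $\rho$, the set $\Sigma$ is a smooth surface near
$\rho$, with coordinates $(t,k)$. By \eqref{eq:pair} and \eqref{eq:sigma},
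\[
u=-\frac{q(k-1)^2}{k}=\frac{(t-1)(k-1)}{k+t},\qquad
\frac{\partial\log u}{\partial\log k}=\frac{k(t+1)}{(k-1)(k+t)}
=q\,\frac{1+t}{1-t}.
\]
Differentiating \eqref{eq:fricke} now gives, on $\Sigma$,
\begin{equation}\label{eq:area}
2x\,dx\wedge du=d\log u\wedge dz=q\,\frac{1+t}{1-t}\;d\log k\wedge dz\neq0 .
\end{equation}

We next compute the cycles $\partial_2v$, $\partial_2e_0$ and $h_1$. At $\rho$
we have $r=I$ and $\tr dr=0$, so
\[
\partial_2v=\tr(a\,dr)=d\bigl(\tr(ra)-\tr a\bigr)=dy-dx .
\]
By Lemma~\ref{lem:free} and \eqref{eq:area}, this spans the kernel of the
restriction map $\ker\partial_1\to T_\rho^*\Sigma$. We therefore need the other
two cycles only on $\Sigma$.

Put $\varepsilon=kt^{-2n}$, so that $Y$ is locally the curve $\varepsilon=1$ in
$\Sigma$. On $\Sigma$,
\[
r-I=(D^{-n}bD^n-a)a^{-1}
=\begin{pmatrix}0&\varepsilon-1\\q(\varepsilon^{-1}-1)&0\end{pmatrix}
\begin{pmatrix}p&-1\\-q&tp\end{pmatrix}.
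\]
Differentiating at $\varepsilon=1$ gives
\[
\partial_2e_0|_\Sigma=dr_{11}-dr_{22}=-2q\,d\varepsilon
=-2q\,(d\log k-2n\,d\log t).
\]

Along $Y$ we can locally write $\gamma=A\diag(E_\gamma,E_\gamma^{-1})A^{-1}$
and $v=\frac12(m-m^{-1})Ae_0A^{-1}$ with $A$ holomorphic. In
$h_1=\tr(v\,d\gamma\,\gamma^{-1})$ the two terms containing $dA$ cancel,
because $v$ commutes with $\gamma$. So $h_1|_Y=(m-m^{-1})\,d\log E_\gamma$.
Writing $L=d\log E_\gamma/dz\neq0$, we get
\[
h_1|_\Sigma\equiv(m-m^{-1})L\,dz\pmod{d\varepsilon}.
\]
As $dt\wedge dz=0$ and $x=m+m^{-1}$, equation \eqref{eq:area} yields
\[
(\partial_2e_0\wedge h_1)|_\Sigma=-2q(m-m^{-1})L\;d\log k\wedge dz
=4(m^2-m^{-2})\,\frac{t-1}{t+1}\,L\;dx\wedge du .
\]
Up to sign, the last coefficient is the determinant of
$(\partial_2v,\partial_2e_0,h_1)$ in the basis $(dx,dy,du)$ of
$\ker\partial_1$, and it is nonzero.

\medskip\noindent\emph{Conclusion.}
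Together with \eqref{eq:det2}, this shows that $\partial_2$ has rank two and
that $h_1,h_2$ form a basis of the homology. So $\chi_\rho$ is
$\gamma$-regular. By \eqref{eq:def}, Lemma~\ref{lem:free} and \eqref{eq:det2},
\[
\tau_\gamma(\chi_\rho)
=\pm\frac{(m^2-m^{-2})(t-1)\,L}{q\,(t+1)(t-t^{-1})}
=\pm\frac{(m^2-m^{-2})\,L}{q\,(z+2)} .
\]
By \eqref{eq:curve}, this equals $\mp f(z)(m^2-m^{-2})\,L$. \qed

\begin{remark}\label{rmk:compare}
Put $F(m,z)=f(z)(m+m^{-1})^2-Q(z)$. Then $\omega=2\,dz/(m\,\partial_mF)$, and
Theorem~\ref{thm:form} can be rewritten as
\[
\tau_\gamma=\pm\frac{m}{2E_\gamma}\det\frac{\partial(F,E_\gamma)}{\partial(m,z)} .
\]
This agrees with the formula of \cite{Yoon}, up to the global sign that we have
left unspecified.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Assume now that $n\neq0,1$, so that $N\geq2$. Let $\overline Y$ be the compact
Riemann surface obtained by adding finitely many points to $Y$. We do not need
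to know whether it is connected.

\begin{lemma}\label{lem:holo}
The form $\omega$ is holomorphic on $\overline Y$.
\end{lemma}

\begin{proof}
We first show that $P=Q\,(Q-4f)$ has simple roots. We reduce modulo $2$, as
Riley did for parabolic representations \cite{Riley72}. The polynomial
$t^{2N+1}-1$ is separable over $\overline{\mathbb F}_2$. By \eqref{eq:Q}, its
$2N$ roots $\zeta\neq1$ give $N$ distinct roots $\zeta+\zeta^{-1}$ of $Q$
modulo $2$. The polynomials $Q$ and $Q-4f$ both have degree $N$ and leading
coefficient $\pm1$, and they agree modulo $2$. So both have odd discriminant,
and hence simple complex roots. They have no root in common, because $f$ and
$Q$ have none.

Let $H$ be the compact Riemann surface of $\eta^2=P(z)$. The form $dz/\eta$ is
holomorphic on $H$. Indeed, it equals $2\,d\eta/P'(z)$ near the roots of $P$,
and it has order $N-2\geq0$ at the two points over $z=\infty$. On $Y$, the
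function $\eta=f(z)(m^2-m^{-2})$ satisfies
\[
\eta^2=fx^2\,(fx^2-4f)=P(z).
\]
Thus $(z,\eta)$ extends to a holomorphic map $\overline Y\to H$, and $\omega$
is the pullback of $dz/\eta$.
\end{proof}

Extend $E_\gamma$ to a holomorphic map $\overline Y\to\mathbb P^1$. Write
$C=c+c^{-1}$. After excluding finitely many values of $C$, we may assume that
\begin{itemize}
\item $c\neq\pm1$, and $c$ is not a value of $E_\gamma$ on
$\overline Y\setminus Y$;
\item $c$ is not a critical value of $E_\gamma$ (if $E_\gamma$ were constant on
a component, that constant would be a critical value);
\item $\tr_\gamma^{-1}(C)$ contains none of the exceptional characters of
Lemma~\ref{lem:chars}.
\end{itemize}
By Lemma~\ref{lem:chars}, the finite set $E_\gamma^{-1}(c)\subset Y$ maps
two-to-one onto $\tr_\gamma^{-1}(C)$. By Theorem~\ref{thm:form}, these
characters are $\gamma$-regular.

By Lemma~\ref{lem:holo}, the form $\omega/(E_\gamma-c)$ on $\overline Y$ has
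poles only at the points of $E_\gamma^{-1}(c)$. Its residue at such a point is
$\omega/dE_\gamma$, which equals $\pm1/(c\,\tau_\gamma)$ by
Theorem~\ref{thm:form}. The residue theorem gives
\[
0=\sum_{E_\gamma=c}\operatorname{Res}\frac{\omega}{E_\gamma-c}
=\pm\frac2c\sum_{\chi\in\tr_\gamma^{-1}(C)}\frac1{\tau_\gamma(\chi)} .
\]
This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The forms $z^j\omega$ are also holomorphic for $0\leq j\leq N-2$. The same
argument therefore shows that $z^j/\tau_\gamma$ sums to zero over a generic
fiber of $\tr_\gamma$ for all these $j$. For the trefoil $N=1$, and $\omega$
has poles over $z=\infty$. This is the only place where hyperbolicity is used.
\end{remark}

\end{document}
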